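\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{remarks}{Remarks}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\KQ}{\mathcal{K}_Q}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Wavelet frames on irregular grids]{Wavelet Frames on Irregular Grids with Arbitrary Dilation Matrices: A Direct Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a direct proof of the theorem of Aldroubi, Cabrelli and Molter on wavelet frames $\{|\det A_j|^{1/2}\psi(A_jx-x_{j,k})\}$, in full generality and with the original frame bounds. It uses Plancherel's theorem and one linear substitution, and needs no auxiliary result on frames. In applications the hypothesis on the grid is checked with Beurling's gap theorem. We include a short real-variable proof of that step too, with explicit bounds.
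\end{abstract}

\maketitle

\section{Introduction}

Daubechies, Grossmann and Meyer \cite{DGM86} built band-limited wavelet frames by cutting the frequency axis into bands and using a Fourier series on each band. Aldroubi, Cabrelli and Molter \cite{ACM04} showed that the construction needs neither a lattice of translations nor a group of dilations. Their main result, \cite[Theorem 3.1]{ACM04}, has two essential hypotheses. The squared moduli of the dilates of $\hat\psi$ must have a sum bounded above and below, and the translations at each scale must give a frame of exponentials, with uniform bounds, on a set $Q$ carrying $\hat\psi$. For an extension to other function spaces, see \cite{CMR11}.

The proof in \cite{ACM04} transports the frames of exponentials from $Q$ to the sets $A_j^TQ$, renormalizes them, projects them onto suitable subspaces, and glues the results together. It passes through Proposition 5.1, Corollary 5.2, Theorem 5.3, Corollary 5.4 and Proposition 5.7 of that paper (we use the numbering of the arXiv version). The shortest earlier proof known to us is that of Cabrelli and Molter \cite[Theorem 3.1]{CM05}. It is written for a single grid and the powers of one expansive matrix, but it adapts to the general case. It avoids the renormalization and the projections. It still builds a frame on every dilated set, glues these into a frame in the frequency domain, and then transforms back.

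Here we move the analyzed function to $Q$ and leave the frames where they are. Each wavelet coefficient is then one of the coefficients that occur in the hypothesis, so no intermediate frame, set or subspace has to be introduced. The principle of estimating one scale at a time and adding is that of \cite{DGM86,ACM04,CM05}. Our proof shortens that argument and does not rest on a new mechanism. Compared with \cite{CM05}, which is already short, the saving is modest.

There is more to save when the grid is described by the size of its gaps, as in \cite{CM05} and in several examples of \cite{ACM04}. Both papers then quote a theorem of Beurling \cite{Beu66}, originally proved by balayage. Olevskii and Ulanovskii \cite{OU12} reduced it to a one-dimensional inequality, whose proof there counts zeros of entire functions by Rouch\'e's theorem. We keep their reduction and read the inequality off a single classical Fourier series. This makes the whole construction self-contained and free of complex analysis.

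Section \ref{notation} fixes the notation. Section \ref{wavelets} contains the theorem and its complete proof. Section \ref{gaps}, which is not needed for that proof, treats grids with small gaps.

\section{Notation}\label{notation}

The index sets $J$ and $K$ are countable, $\mu$ is Lebesgue measure, and $\|\cdot\|$ is the norm of $L^2(\R^d)$. We write $e_x(\xi)=e^{-2\pi i x\cdot\xi}$ and $\hat f(\xi)=\int f(x)e_x(\xi)\,dx$. The inverse Fourier transform of $g$ is $\check g$.

A family $\{u_i\}$ in a closed subspace $V$ of $L^2(\R^d)$ is a \emph{frame} for $V$ with bounds $0<\alpha\le\beta<\infty$ if
\[
\alpha\|g\|^2\le\sum_i|\ip{g}{u_i}|^2\le\beta\|g\|^2\qquad\text{for all }g\in V.
\]
For a measurable set $Q$, we let $\KQ$ be the space of functions in $L^2(\R^d)$ that vanish a.e.\ outside $Q$.

Given $h\in L^2(\R^d)$, matrices $A_j\in GL_d(\R)$ and points $x_{j,k}\in\R^d$, where $j\in J$ and $k\in K$, we set
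\[
B_j=(A_j^T)^{-1},\qquad h_j=h(B_j\,\cdot),\qquad \psi=\check h,
\]
\[
\psi_{j,k}(x)=|\det A_j|^{1/2}\psi(A_jx-x_{j,k}).
\]

\section{Wavelet frames with irregular translations and arbitrary matrices}\label{wavelets}

\begin{theorem}[Aldroubi, Cabrelli, Molter]\label{main}
Let $Q\subset\R^d$ have finite measure and let $h\in\KQ$. Suppose that:
\begin{enumerate}
\item[(a)] there are constants $0<p\le P<\infty$ with $p\le\sum_j|h_j|^2\le P$ a.e.\ on $\R^d$;
\item[(b)] for each $j$, the family $\{e_{x_{j,k}}\chi_Q\}_{k\in K}$ is a frame for $\KQ$ with bounds $m_j$ and $M_j$;
\item[(c)] $m=\inf_jm_j>0$ and $M=\sup_jM_j<\infty$.
\end{enumerate}
Then $\{\psi_{j,k}\}_{j\in J,\,k\in K}$ is a frame for $L^2(\R^d)$ with bounds $mp$ and $MP$.
\end{theorem}

\begin{proof}
Given $f\in L^2(\R^d)$, put $g_j(\xi)=|\det A_j|^{1/2}\hat f(A_j^T\xi)\,\overline{h(\xi)}$. Since $\hat\psi_{j,k}(\omega)=|\det A_j|^{-1/2}(he_{x_{j,k}})(B_j\omega)$, Plancherel's theorem and the substitution $\omega=A_j^T\xi$ give
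\[
\ip{f}{\psi_{j,k}}=\int_Q g_j\,\overline{e_{x_{j,k}}}\,d\xi,
\qquad
\int|\hat f|^2|h_j|^2\,d\omega=\int_Q|g_j|^2\,d\xi .
\]
By (a) the last integral is finite, so $g_j\in\KQ$. Hypothesis (b), applied to $g_j$, therefore reads
\begin{equation}\label{scale}
m_j\int|\hat f|^2|h_j|^2\le\sum_k|\ip{f}{\psi_{j,k}}|^2\le M_j\int|\hat f|^2|h_j|^2 .
\end{equation}
Sum over $j$, all terms being nonnegative. By (a) and (c), the left side adds up to at least $mp\|f\|^2$ and the right side to at most $MP\|f\|^2$.
\end{proof}

\begin{remarks}\
\begin{enumerate}
\item Theorem \ref{main} contains the statement in \cite{ACM04}, where (a) is called a Riesz partition of unity. That statement also assumes that the sets $A_j^TQ$ cover $\R^d$, which we did not use. It defines $\KQ$ by support in $\overline Q$. That space contains ours, so its frame hypothesis implies (b).
\item The substitution above is the one that \cite{ACM04} and \cite{CM05} use to dilate frames. Applying it to $\hat f$ is what removes the intermediate constructions.
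\item The final summation is the one in \cite[Theorem 5.3(1)]{ACM04}, on general atoms. That statement involves no dilations, and we claim no simplification of it.
\end{enumerate}
\end{remarks}

Inequality \eqref{scale} also allows bounds that vary with the scale, and it shows that (a) is necessary.

\begin{corollary}
Let $Q$ have finite measure, let $h\in\KQ$, and assume \textup{(b)}. Let $0<\alpha\le\beta<\infty$.
\begin{enumerate}
\item If $\sum_jm_j|h_j|^2\ge\alpha$ and $\sum_jM_j|h_j|^2\le\beta$ a.e., then $\{\psi_{j,k}\}$ is a frame for $L^2(\R^d)$ with bounds $\alpha$ and $\beta$.
\item If \textup{(c)} holds and $\{\psi_{j,k}\}$ is a frame for $L^2(\R^d)$ with bounds $\alpha$ and $\beta$, then $\alpha/M\le\sum_j|h_j|^2\le\beta/m$ a.e.
\end{enumerate}
\end{corollary}

\begin{proof}
To obtain \eqref{scale} we needed only (b) and $\hat fh_j\in L^2(\R^d)$. In (1) each $h_j$ is bounded, so \eqref{scale} holds for all $f$, and we sum over $j$. In (2) take $\hat f=\chi_E$ with $\mu(E)<\infty$, which is allowed because $h_j\in L^2(\R^d)$. Summing \eqref{scale} gives
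\[
\frac{\alpha}{M}\,\mu(E)\le\int_E\sum_j|h_j|^2\le\frac{\beta}{m}\,\mu(E).
\]
Since $E$ is arbitrary, the claim follows.
\end{proof}

\section{Wavelet frames on grids with small gaps}\label{gaps}

\subsection{Construction of frames of exponentials}

We now verify (b) and (c) from the geometry of the grid. The following inequality goes back to M.~Riesz in the case of trigonometric polynomials. After restriction to a line and a modulation, it is a case of \cite[Lemma 4.1]{OU12}. Identity \eqref{valiron} in its proof is a rearrangement of the classical interpolation formula of Valiron and Tschakaloff. For this way of proving inequalities, see \cite[Chapter 11]{Boa54}.

\begin{lemma}\label{cosine}
Let $g\in L^1(\R^d)$ vanish outside a set $S$ of diameter at most $\Delta$, where $\Delta>0$. Let $G=\check g$, and suppose that $|G|$ attains its maximum at $z$. Then
\[
|G(z+y)|\ge|G(z)|\cos(\pi\Delta|y|)\qquad\text{whenever }\Delta|y|<\tfrac12 .
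\]
\end{lemma}

\begin{proof}
We may assume that $y\ne0$ and $G(z)\ne0$. Put $t=\Delta|y|$. The function $s\mapsto e^{its}-\frac{is}{\pi}\sin\pi t$ takes the value $\cos\pi t$ at both ends of $[-\pi,\pi]$. For $n\neq0$, its $n$th Fourier coefficient is
\[
(-1)^n\frac{\sin\pi t}{\pi}\Big(\frac1{t-n}+\frac1n\Big)=-(-1)^nc_n,
\qquad c_n=\frac{t\sin\pi t}{\pi n(n-t)}>0 .
\]
Since $\sum c_n<\infty$, the Fourier series converges to the function uniformly. Subtracting the value at $s=\pi$, we get
\begin{equation}\label{series}
e^{its}=\cos\pi t+\frac{is}{\pi}\sin\pi t+\sum_{n\ne0}c_n\big(1-(-1)^ne^{ins}\big),\qquad|s|\le\pi .
\end{equation}

Let $v=y/t$. Since $|v|=1/\Delta$, there is $a\in\R$ such that $s(\xi)=2\pi v\cdot\xi-a$ lies in $[-\pi,\pi]$ for all $\xi\in S$. With $g_0=g\,\overline{e_z}/G(z)$, define
\[
u(\tau)=\int e^{i\tau s(\xi)}g_0(\xi)\,d\xi=e^{-ia\tau}\,\frac{G(z+\tau v)}{G(z)},\qquad\tau\in\R .
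\]
Then $u$ is smooth and $|u|\le1=u(0)$, so $\operatorname{Re}u'(0)=0$. Put $s=s(\xi)$ in \eqref{series} and integrate against $g_0$:
\begin{equation}\label{valiron}
u(t)=\cos\pi t+\frac{u'(0)}{\pi}\sin\pi t+\sum_{n\ne0}c_n\big(1-(-1)^nu(n)\big).
\end{equation}
Every term of the series has nonnegative real part. Hence $|u(t)|\ge\operatorname{Re}u(t)\ge\cos\pi t$, which is the claim.
\end{proof}

Write $U_r$ for the closed ball of radius $r$ centered at $0$. The next proposition is a form of Beurling's theorem. For the lower bound we use the maximum point and the multiplier from \cite[Theorems 4.1 and 2.1(ii)]{OU12}. The upper bound is the Plancherel--P\'olya inequality, with a standard proof.

\begin{proposition}\label{beurling}
Let $Q$ be measurable with diameter at most $\delta$, and let $\rho>0$ satisfy $\delta\rho<\frac12$. Suppose that every closed ball of radius $\rho$ contains $x_k$ for at least one and at most $N$ indices $k\in K$. Choose $\varepsilon>0$ with $(\delta+2\varepsilon)\rho<\frac12$, and put $\kappa=\cos(\pi(\delta+2\varepsilon)\rho)$. Then $\{e_{x_k}\chi_Q\}_{k\in K}$ is a frame for $\KQ$ with bounds
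\[
\kappa^2\mu(U_\varepsilon)\qquad\text{and}\qquad\frac{N}{\kappa^2\mu(U_{\rho/2})}.
\]
\end{proposition}

\begin{proof}
Let $g\in\KQ$ and $F=\check g$, so that $F(x_k)=\ip{g}{e_{x_k}\chi_Q}$ and $\|F\|=\|g\|$.

Let $\varphi$ be the inverse Fourier transform of $\chi_{U_\varepsilon}/\mu(U_\varepsilon)$. Then $\varphi(0)=1$ and $\|\varphi\|^2=1/\mu(U_\varepsilon)$. Fix $x\in\R^d$. The function $G=F\,\varphi(\cdot-x)$ is the inverse Fourier transform of the integrable function $g*(e_x\hat\varphi)$. The latter vanishes outside $Q+U_\varepsilon$, a set of diameter at most $\delta+2\varepsilon$. Since $G$ is continuous and tends to $0$ at infinity, $|G|$ attains its maximum at some point $z$. Some $x_l$ lies within distance $\rho$ of $z$, so Lemma \ref{cosine} gives
\[
\kappa^2|F(x)|^2=\kappa^2|G(x)|^2\le\kappa^2|G(z)|^2\le|G(x_l)|^2\le\sum_k|F(x_k)|^2|\varphi(x_k-x)|^2 .
\]
Integrating in $x$ yields the lower bound.

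For the upper bound we may assume that $0\in Q$, because translating $g$ does not change $|F|$. Write $U=U_{\rho/2}$. For $\xi\in Q$ we have $|\xi|\le\delta$, and so
\[
b(\xi):=\int_Ue^{2\pi iy\cdot\xi}\,dy=\int_U\cos(2\pi y\cdot\xi)\,dy\ge\kappa\,\mu(U).
\]
Let $g_1=g/b$ on $Q$ and $g_1=0$ elsewhere. By Fubini's theorem, $F(x)=\int_{x+U}\check g_1$. No point belongs to more than $N$ of the balls $x_k+U$. The Cauchy--Schwarz inequality therefore gives
\[
\sum_k|F(x_k)|^2\le\mu(U)\sum_k\int_{x_k+U}|\check g_1|^2\le N\mu(U)\|g_1\|^2\le\frac{N}{\kappa^2\mu(U)}\|g\|^2 .\qedhere
\]
\end{proof}

\subsection{Wavelet frames with explicit bounds}

\begin{corollary}\label{explicit}
Let $Q,\delta,\rho,N,\varepsilon,\kappa$ be as in Proposition \ref{beurling}, and let $h\in\KQ$ and the matrices $A_j$ satisfy \textup{(a)}. Suppose that, for each $j$, every closed ball of radius $\rho$ contains $x_{j,k}$ for at least one and at most $N$ indices $k$. Then $\{\psi_{j,k}\}$ is a frame for $L^2(\R^d)$ with bounds
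\[
p\,\kappa^2\mu(U_\varepsilon)\qquad\text{and}\qquad\frac{PN}{\kappa^2\mu(U_{\rho/2})}.
\]
\end{corollary}

\begin{proof}
Proposition \ref{beurling} gives (b) with bounds independent of $j$. Thus (c) holds and Theorem \ref{main} applies.
\end{proof}

\begin{remark}
A separated set $X$ with gap $\rho=\sup_x\operatorname{dist}(x,X)<1/(2\delta)$ satisfies the hypothesis on the grid for some $N$. This is the condition used in the recipe of \cite[Section 5.4]{ACM04}. Beurling's theorem for balls, as quoted in \cite[Theorem 4.5]{ACM04}, yields it directly only when the support of $h$ fits in a ball of radius $\delta/2$. For $d\ge2$, a set of diameter $\delta$ need not do so, as an equilateral triangle shows. Corollary \ref{explicit} justifies the constant $1/(2\delta)$ for supports of any shape.
\end{remark}

\end{document}
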